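# Coupled FBSDEs and fully nonlinear parabolic equations without the curse of dimensionality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a Monte Carlo algorithm for coupled forward–backward SDEs whose drift and volatility depend on the backward component. If the coefficients and the decoupling field are Lipschitz, it reaches accuracy $\varepsilon$ at cost $\mathrm{poly}(d)\,\varepsilon^{-4-\delta}$ for every $\delta>0$. The time horizon is arbitrary and the volatility may be degenerate. We deduce the same bound for fully nonlinear parabolic equations, including Bellman equations with controlled volatility, under dimension-free bounds on four derivatives. The algorithm is a multilevel form of the Markovian iteration of Bender and Zhang.

## 1. The problem and previous results

An algorithm *overcomes the curse of dimensionality* if its cost is polynomial in both the dimension $d$ and the inverse accuracy $1/\varepsilon$. Which nonlinear parabolic equations admit such an algorithm is a central question in high-dimensional computation [6]. The known general results concern semilinear equations, for which the forward diffusion can be simulated without knowing the solution.

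**Semilinear equations.** Multilevel Picard methods were introduced by E, Hutzenthaler, Jentzen and Kruse [7].

- For gradient-independent Lipschitz nonlinearities their cost is $\mathrm{poly}(d)\,\varepsilon^{-2-\delta}$ [16]. They extend to paths of BSDEs and of *decoupled* FBSDEs [15, 17].
- Gradient-dependent nonlinearities are treated in [14, 22]. For a given nonconstant, uniformly elliptic diffusion, Neufeld, Nguyen and Wu [22] obtain cost $\mathrm{poly}(d)\,\varepsilon^{-4-\delta}$. They require the coordinatewise Lipschitz constants in the gradient to have a bounded sum.
- Hutzenthaler and Nguyen [18] show that these methods do suffer from the curse for a particular Bellman equation.

**Coupled FBSDEs.** Convergence is known for space-grid schemes [5], for the Markovian iteration [2, 13], and for recursive solvers on long horizons [3]. Deep solvers have a posteriori estimates [11]. None of these gives a polynomial cost bound.

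**Fully nonlinear equations.** There are convergent monotone schemes [8, 10] and branching representations under integrability conditions [23]. Convergence of Warin's nested scheme is left unproved in the fully nonlinear case [25]. The recent neural residual estimates of [26] leave complexity and training guarantees open.

To my knowledge, Theorems 1 and 3 are the first bounds polynomial in $d$ and $1/\varepsilon$ for general classes of coupled FBSDEs and of fully nonlinear equations.

## 2. Results

All Euclidean norms, including Frobenius norms of matrices and tensors, are written $|\cdot|$. The norm of $L^p(\Omega)$ is $\|\cdot\|_p$. Fix $T>0$ and $L,B\ge1$, and put $V(x)=B+|x|$. One should think of $L$ as independent of the dimension and of $B$ as polynomial in it.

### 2.1 Coupled FBSDEs

Let $X,Y$ and the Brownian motion $W$ have dimensions $d,e,d'$. Consider

$$
\begin{aligned}
dX_s&=b(s,X_s,Y_s)\,ds+\sigma(s,X_s,Y_s)\,dW_s,\\
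dY_s&=-\Big[f(s,X_s,Y_s)+\sum_{l=1}^{d'}\theta_l(s,X_s,Y_s)Z^l_s\Big]ds+Z_s\,dW_s,\qquad Y_T=g(X_T).
\end{aligned}\tag{1}
$$

The $\theta_l$ take values in an algebra $\mathcal A$ of $e\times e$ matrices containing $I$. It carries its own inner-product norm, for which

$$|AA'|\le|A||A'|,\qquad |Ay|\le |A||y|,\qquad |I|\le L.\tag{2}$$

If $\theta=0$ or $e=1$, take $\mathcal A=\mathbb RI$ with $|I|=1$. The general case is needed for Theorem 3. Write $c=(b,\sigma,f,\theta)$ and assume the following.

**(A1)** The maps $c$ and $g$ are $L$-Lipschitz in $(x,y)$, $|c(t,0,0)|+|g(0)|\le B$, and
$$|c(t,x,y)-c(t',x,y)|\le L(V(x)+|y|)|t-t'|^{1/2}.$$

**(A2)** Either $\theta=0$, or $|\theta|,|f|,|g|\le L$.

**(A3)** There is a continuous decoupling field $u$ that is $L$-Lipschitz in $x$. That is, if $X=X^{t,x}$ solves the forward equation from $(t,x)$ with $Y_s=u(s,X_s)$, then $Y$ solves the backward equation for some square-integrable $Z$.

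An *operation* is one evaluation of the coefficients, one draw of a Gaussian vector, or one elementary manipulation of vectors or matrices of the sizes above. Apart from coefficient evaluations, each takes $\mathrm{poly}(d,d',e)$ scalar operations. The algorithm has no access to $u$.

**Theorem 1.** Assume (A1)–(A3). For every $\delta>0$ there is $C=C(L,T,\delta)$, independent of $d,d',e,B$, with the following property. For $x\in\mathbb R^d$ and $\varepsilon\in(0,1]$, the algorithm of Section 3 uses at most

$$C\,(V(x)/\varepsilon)^{4+\delta}$$

operations and returns:

1. a vector $U$ with $\|U-u(0,x)\|_2\le\varepsilon$;
2. along a given Brownian path, adapted step processes $\tilde X,\hat Y$ approximating the solution started at $(0,x)$, with
$$\sup_{s\le T}\|\tilde X_s-X_s\|_4+\Big\|\Big(\int_0^T|\hat Y_s-Y_s|^2ds\Big)^{1/2}\Big\|_4\le\varepsilon .$$

For $\theta=0$, the weak-coupling conditions of [2, Theorem 6.1] give (A3) with a dimension-free constant. So does monotonicity of the type in [24], with no smallness condition.

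**Corollary 2.** Assume (A1), $e=d$, $\theta=0$ and $\sigma=\sigma(t)$. Suppose that for some $\mu>0$ the differences between any two points $(x,y)$, $(x',y')$ satisfy
$$\langle\Delta g,\Delta x\rangle\ge0,\qquad \langle\Delta f,\Delta x\rangle-\langle\Delta b,\Delta y\rangle\ge\mu|\Delta b|^2 .$$
Then the conclusions of Theorem 1 hold for every $T$, with $C=C(L,T,\mu,\delta)$.

### 2.2 Fully nonlinear equations

Consider

$$\partial_tv+F(x,v,Dv,D^2v)=0,\qquad v(T,\cdot)=\varphi.\tag{3}$$

Write $\zeta=(y,p,\Gamma)\in\mathbb R\times\mathbb R^d\times\mathrm{Sym}_d$ for the last three arguments of $F$. For a scalar or matrix function $G(x,\zeta)$ put

$$[G]_{i,j}=\sup_{|\eta_1|,\dots,|\eta_j|\le1}\big|D_x^iD_\zeta^jG[\eta_1,\dots,\eta_j]\big| .$$

Fix $0<R\le L$.

**(F)** The function $F$ is smooth. On $\{|\zeta|\le R\}$ we have $F_\Gamma=\frac12\sigma\sigma^\top$ for a smooth $d\times d'$ matrix function $\sigma(x,\zeta)$, and on this set:

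- $|F(x,0)|,|F_x|,|F_y|\le L$ and $|F_p|,|\sigma|\le B$;
- $[F]_{i,j}\le L$ for $2\le i+j\le4$, and $[\sigma]_{i,j}\le L$ for $1\le i+j\le2$.

Here an operation may evaluate $F$, $\varphi$ and their derivatives up to order three, as well as $\sigma$ and $D\sigma$.

**Theorem 3.** Assume (F), and let $v$ be a smooth solution of (3).

(a) Suppose that
$$\sum_{k=0}^4|D^kv|^2\le R^2\quad\text{on }[0,T]\times\mathbb R^d.\tag{4}$$
Then $(v,Dv,D^2v,D^3v)(0,x)$ can be computed with root mean square error $\varepsilon$ in $C(L,T,\delta)(V(x)/\varepsilon)^{4+\delta}$ operations.

(b) Suppose that $\sum_{k=0}^4|D^k\varphi|^2\le R^2/2$, and that $v$ and all its derivatives are bounded, by constants that may depend on $d$. Then (4) holds whenever $T\le T_0$, where $T_0=T_0(L,R)>0$ does not depend on the dimension.

**Example.** The Bellman operator
$$F(\Gamma)=\sup_{A=A^\top,\ \|A\|_{\rm op}\le1}\operatorname{tr}\Big[(I+\tfrac12A)\Gamma+\tfrac12\big(\sqrt{I-A^2}-I\big)\Big]=\operatorname{tr}\Big[\Gamma+\tfrac12\big(\sqrt{I+\Gamma^2}-I\big)\Big]$$
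controls the entire covariance matrix. Both $F_\Gamma$ and $\sigma=(2F_\Gamma)^{1/2}$ are fixed real-analytic functions applied to $\Gamma$. Differentiating Cauchy's resolvent formula gives (F) with $B=\sqrt{3d}$ and $L=L(R)$. If $\varphi\in C_b^\infty$, Evans–Krylov theory [19] provides a solution with bounded derivatives. So, for $T\le T_0$, the theorem applies under assumptions on $\varphi$ alone.

**Scope.** The constants are very large, and I do not claim that the exponent $4+\delta$ is optimal. Nonlinear dependence on $Z$ is covered only through Theorem 3. Nonsmooth solutions of (3) are not covered.

### 2.3 The idea

The Markovian iteration of Bender and Zhang [2] evaluates the previous iterate at the *current* forward state. Their stability estimate [2, Lemma 3.2 and Theorem 5.2] needs only one of the two fields being compared to be Lipschitz. If that field is the true $u$, the error at time $t$ is controlled by the previous errors on $[t,T]$. This triangular structure gives convergence on any horizon.

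Plain nested simulation of this iteration calls the previous iterate at every time step, which has superpolynomial cost. We instead restart the earlier iterates from the current state at finitely many fixed times. Between these times they run along the same Brownian path, as in Picard iteration [1]. Their differences are then almost martingales, so a small difference also has proportionally small oscillation in time (Lemma 5). Expensive corrections can therefore be sampled on coarse time grids.

The telescoping comes from multilevel Monte Carlo and multilevel Picard methods [7, 9, 12], and coarse grids for fine corrections appear in [12, 15]. Splitting time through a decoupling field is used in [3, 4].

## 3. The algorithm

Until Section 6, constants $C$ depend only on $L$ and $T$. We use the Burkholder–Davis–Gundy (BDG) inequalities in Euclidean spaces, whose constants are dimension-free. Write $\theta\cdot z=\sum_l\theta_lz_l$.

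### 3.1 Preliminaries

Along an exact solution write $c_r=c(r,X_r,Y_r)$. Let $M^s$ be the $\mathcal A$-valued solution of $dM^s_r=M^s_r\,\theta_r\cdot dW_r$ with $M_s^s=I$. Itô's formula for $M^sY$ gives

$$Y_s=E_sP_s,\qquad P_s=M^s_Tg(X_T)+\int_s^TM^s_rf_r\,dr.\tag{5}$$

We claim that $|u(t,x)|\le C_*V(x)$ with $C_*=C_*(L,T)$. In the bounded case of (A2), (2) and (5) even give $|u|\le C$. If $\theta=0$, the usual SDE moment bound and (5) give $|u(t,0)|^2\le CB^2+C\int_t^T|u(s,0)|^2ds$, and Gronwall's lemma applies.

Replace $y$ in $c(t,x,y)$ by its projection onto the ball of radius $C_*V(x)$. This does not change the exact solution. From now on, $c$ is $C$-Lipschitz in $(x,y)$ and

$$|c(t,x,y)|\le CV(x),\qquad |c(t,x,y)-c(t',x,y)|\le CV(x)|t-t'|^{1/2}.\tag{6}$$

### 3.2 Runs

Fix $K=2^\kappa$ with an integer $\kappa\ge2$. Put
$$n=K^2,\qquad \tau=T/n,\qquad T_j=j\tau,\qquad I_j=[T_j,T_{j+1}).$$
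For $m\ge0$, let $G_m$ be the grid of mesh $h_m=\tau K^{-m}$, and let $\lfloor s\rfloor_m$ be its last point not exceeding $s$.

A *level-$m$ run* from $(T_j,x)$, driven by $W$, consists of a process $\hat Y$ that is constant on the cells of $G_m$, and the Euler process

$$d\hat X_s=\hat b_s\,ds+\hat\sigma_s\,dW_s,\qquad \hat X_{T_j}=x,\qquad \hat c_s=c(\lfloor s\rfloor_m,\hat X_{\lfloor s\rfloor_m},\hat Y_s).$$

Its *payoff* is defined backwards. Set $\hat P_T=g(\hat X_T)$, and for $s$ in a cell $[a,a')$ set

$$\hat P_s=\big(I+\hat\theta_a\cdot(W_{a'}-W_s)\big)\hat P_{a'}+(a'-s)\hat f_a.\tag{7}$$

At level $0$, $\hat Y=0$. At level $m\ge1$, $\hat Y$ is built as follows on each block $I_i$, $i\ge j$.

1. **Restart.** At time $T_i$, start new runs of levels $0,\dots,m-1$ from $(T_i,\hat X_{T_i})$. These *companions* are driven by the same $W$ and otherwise use independent random numbers. Denote their payoffs by $P^k$, and put $P^{-1}=0$.

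2. **Sample.** For each $k<m$ and each $s\in G_{m-1-k}\cap I_i$, first let the companions finish their own operations at time $s$. Make $3K^{m-1-k}$ copies of the current state of the pair of companions $(k,k-1)$. Continue each copied pair to $T$ with fresh random numbers and a fresh Brownian motion shared within the pair. Record $P^k_s-P^{k-1}_s$ for each copy.

3. **Estimate.** Split these samples into three equal groups and average each group. Let $D^k_s$ be one of the two closest averages, chosen by a fixed rule.

4. **Drive.** Set
$$\hat Y_s=\sum_{k=0}^{m-1}D^k_{\lfloor s\rfloor_{m-1-k}},\qquad s\in I_i.$$

The *state* of a run consists of the current value of $W$, the values of $\hat X,\hat c,W$ at its last grid time, its current estimates $D^k$, and the states of its companions. The algorithm discards companions at the end of their block. In the analysis we regard them as continuing to $T$.

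Let $\mathcal F_s$ be the augmented $\sigma$-field generated by $W$ up to time $s$ and by all random numbers used at times up to $s$. A sample requested at time $s$ counts as computed entirely at time $s$. Then $W$ is an $(\mathcal F_s)$-Brownian motion and $\hat Y$ is adapted. We write $E_s=E[\,\cdot\mid\mathcal F_s]$. By construction:

**(S)** Given the copied states, the samples in step 2 are independent, and each has the conditional law of $P_s^k-P_s^{k-1}$ given $\mathcal F_s$.

**Output.** For the paths, perform one level-$m$ run from $(0,x)$, and return $\tilde X_s=\hat X_{\lfloor s\rfloor_m}$ and $\hat Y$. For $U$, take for each $0\le k\le m$ the average of $K^{m-k}$ independent samples of $P^k_0-P^{k-1}_0$. Each sample comes from a new pair of runs from $(0,x)$ sharing a Brownian motion. Let $U$ be the sum of these averages.

### 3.3 Cost

Let $\mathcal C_m$ be the largest cost of starting or copying a level-$m$ run, completing it, and adding its payoff to a sum. Put $\mathcal C_{-1}=0$.

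By induction, the state of a level-$m$ run consists of $O(3^m)$ arrays. Its own Euler steps cost $O((m+1)nK^m)$. Each block contains $K^{m-1-k}$ points of $G_{m-1-k}$. Hence, for an absolute constant $C_0$,

$$\mathcal C_m\le C_0n(3K)^m+n\sum_{k<m}\Big[\mathcal C_k+3K^{2(m-1-k)}(\mathcal C_k+\mathcal C_{k-1})\Big].$$

With $\gamma=9K^2$, induction gives $\mathcal C_m\le C_0n\gamma^m$. Indeed, for $m\ge1$ we have $(3K)^m\le\gamma^m/8$ and
$$7n\sum_{k<m}K^{2(m-1-k)}\gamma^k\le7K^2\gamma^{m-1}\cdot\tfrac98=\tfrac78\gamma^m .$$
Since $\sum_{k\le m}K^{m-k}\gamma^k\le2\gamma^m$, the total cost of both outputs is

$$O\big(K^2(9K^2)^m\big).\tag{8}$$

## 4. Two probabilistic lemmas

The first is a form of the median-of-means device [21]. It turns second moments into fourth moments, which prevents a loss of integrability from one level to the next.

**Lemma 4.** Let $S_1,S_2,S_3$ be independent random vectors with $E|S_i-z|^2\le\eta^2$. If $D$ belongs to a closest pair among them, then $E|D-z|^4\le243\,\eta^4$.

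*Proof.* Let $r_1\le r_2\le r_3$ be the ordered distances to $z$. A closest pair has diameter at most $r_1+r_2$ and contains a point within $r_2$ of $z$. Thus $|D-z|\le3r_2$. Moreover
$$r_2^4\le\sum_{i<i'}|S_i-z|^2|S_{i'}-z|^2,$$
and the right side has expectation at most $3\eta^4$. ∎

For an interval $J$, put $\|w\|_J=\|(\int_J|w_s|^2ds)^{1/2}\|_4$. Minkowski's inequality gives

$$\|w\|_J^2\le\int_J\|w_s\|_4^2\,ds,\qquad \|w\|_{J\cup J'}^2\le\|w\|_J^2+\|w\|_{J'}^2.\tag{9}$$

The second lemma uses a dyadic argument in the spirit of stochastic sewing [20].

**Lemma 5.** Let $w$ be càdlàg and adapted on $J=[t,t+\tau]$, with values in a Euclidean space. Let $H$ be nondecreasing, not necessarily adapted, with $H_t=0$. Suppose that

$$|E_s[w_{s'}-w_s]|^2\le E_s[H_{s'}-H_s]\quad(s<s'),\qquad \big\|\sup_J|w|\big\|_4\le\lambda,\qquad \|H_{t+\tau}\|_2\le\lambda^2 .$$

Let $\pi_\ell$ round down to the partition of $J$ into $2^\ell$ equal parts. Then, with an absolute constant $C$,
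$$\|w-w\circ\pi_\ell\|_J\le C\sqrt\tau\,(1+\ell)2^{-\ell/2}\lambda .$$

*Proof.* Let $Q_\ell$ be the sum of the squared increments of $w$ on the $\ell$-th partition, and put $q_\ell=\|Q_\ell\|_2^{1/2}$. Then $q_0\le2\lambda$.

For $\ell\ge1$, let $\xi_i,\eta_i$ be the increments on the left and right halves of the $i$-th cell of partition $\ell-1$. Let $\bar\eta_i$ be the conditional expectation of $\eta_i$ at the midpoint of that cell. Then

$$Q_\ell=Q_{\ell-1}-2\sum_i\langle\xi_i,\bar\eta_i\rangle-2\sum_i\langle\xi_i,\eta_i-\bar\eta_i\rangle .$$

The dual Doob inequality states that $\|\sum_iE_{s_i}\chi_i\|_2\le2\|\sum_i\chi_i\|_2$ for $\chi_i\ge0$. It gives $\|\sum_i|\bar\eta_i|^2\|_2\le2\lambda^2$. By Cauchy–Schwarz, the first sum has $L^2$ norm at most $\sqrt2\,\lambda q_\ell$.

The terms of the second sum are martingale differences. Its second moment is therefore at most
$$E\sum_i|\xi_i|^2|\eta_i|^2\le4E\big[\sup_J|w|^2\,Q_\ell\big]\le4\lambda^2q_\ell^2 .$$

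Thus $q_\ell^2\le q_{\ell-1}^2+7\lambda q_\ell$. This implies $q_\ell\le q_{\ell-1}+7\lambda$, and so $q_\ell\le7(1+\ell)\lambda$.

For almost every $s$ we have $w_s-w_{\pi_\ell s}=\sum_{i>\ell}(w_{\pi_is}-w_{\pi_{i-1}s})$. The $i$-th term has $\|\cdot\|_J$ norm at most $(\tau2^{-i})^{1/2}q_i$. Summing over $i>\ell$ proves the lemma. ∎

## 5. Error estimates

Compare a level-$m$ run from $(T_j,x)$ with the exact solution from the same point, driven by the same $W$. Define

$$\Lambda=\sqrt{h_m}+\sup_{T_j\le s\le T}|\hat X_s-X_s|+\Big(\int_{T_j}^T|\hat c_s-c_s|^2ds\Big)^{1/2},$$

$$\lambda_m(j)=\sup_x\frac{\|\Lambda\|_4}{V(x)},\qquad a_m(j)=\sup_x\frac{\|\hat Y-Y\|_{I_j}}{V(x)} .$$

Note that $a_m(j)$ measures the error on the first block only. By (6), BDG and Gronwall,

$$\big\|\sup_sV(\hat X_s)\big\|_4+\big\|\sup_sV(X_s)\big\|_4\le CV(x),\tag{10}$$

so $\lambda_m(j)$ is finite. Put $\lambda_{-1}(j)=1$ and $\omega_i=(1+\kappa i)K^{-i/2}$. All constants in this section are independent of $K$ and of the level.

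### 5.1 The forward error

This is the step that uses the Markovian restart.

**Lemma 6.** For every $m\ge0$ and $j<n$,
$$\lambda_m(j)^2+\sup_x\frac{\|\hat Y-Y\|^2_{[T_j,T]}}{V(x)^2}\le Ch_m+C\sum_{i=j}^{n-1}a_m(i)^2 .$$

*Proof.* Put $\psi(s)=\|\hat c-c\|^2_{[T_j,s]}$. By BDG, $\|\sup_{r\le s}|\hat X_r-X_r|\|_4^2\le C\psi(s)$.

Let $(X^{(i)},Y^{(i)})$ be the exact solution restarted from $(T_i,\hat X_{T_i})$. On $I_i$ the run behaves as a fresh run from that point. Conditioning on $\hat X_{T_i}$ and using (10), we get
$$\|\hat Y-Y^{(i)}\|_{I_i}\le CV(x)\,a_m(i).$$

Since $u$ is Lipschitz, $X^{(i)}$ and $X$ solve the same Lipschitz SDE. So for $r\in I_i$,
$$\|Y^{(i)}_r-Y_r\|_4^2\le L^2\|X_r^{(i)}-X_r\|_4^2\le C\|\hat X_{T_i}-X_{T_i}\|_4^2\le C\psi(r).$$

Together with (9), these bounds give

$$\|\hat Y-Y\|^2_{[T_j,s]}\le CV(x)^2\sum_{i\ge j}a_m(i)^2+C\int_{T_j}^s\psi(r)\,dr.\tag{11}$$

The Lipschitz property of $c$, (6), and $\|X_r-X_{\lfloor r\rfloor_m}\|_4\le CV(x)\sqrt{h_m}$ give
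$$\psi(s)\le CV(x)^2h_m+C\int_{T_j}^s\psi(r)\,dr+C\|\hat Y-Y\|^2_{[T_j,s]} .$$
Insert (11) and apply Gronwall's lemma to bound $\psi(T)$, and hence $\|\Lambda\|_4$. Then use (11) again for $\hat Y-Y$. ∎

### 5.2 Payoff errors are small and regular in time

**Lemma 7.** For a level-$k$ run from $(T_j,x)$, put $w_s=E_s[\hat P_s-P_s]$ and $\lambda=\lambda_k(j)V(x)$. Then

$$\sup_s\big\|(E_s|\hat P_s-P_s|^2)^{1/2}\big\|_4+\big\|\sup_s|w_s|\big\|_4\le C\lambda,\tag{12}$$

$$\|w-w_{\lfloor\cdot\rfloor_i}\|_{I_j}\le C\sqrt\tau\,\omega_i\,\lambda\qquad\text{for all }i\ge0.\tag{13}$$

The same bounds hold for $k=-1$, with $\hat P=0$.

*Proof.* Let $k\ge0$ and $h=h_k$. By (7), on each cell $E_s\hat P_s$ is a finite sum of products of martingales and continuous adapted processes. So $w$ has a càdlàg version. We will prove, for $s<s'$,

$$(E_s|\hat P_s-P_s|^2)^{1/2}\le C(E_s\Lambda^3)^{1/3},\tag{14}$$

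$$|E_s[w_{s'}-w_s]|^2\le CE_s\Big[(s'-s)(h+|w_{s'}|^2)+\int_s^{s'}|\hat c_r-c_r|^2dr\Big].\tag{15}$$

Doob's inequality in $L^{4/3}$ turns (14) into (12). Then (15) gives (13), by Lemma 5 with $\ell=\kappa i$ and
$$H_s=C(s-T_j)\big(h+\sup_r|w_r|^2\big)+C\int_{T_j}^s|\hat c_r-c_r|^2dr .$$

If $\theta=0$, then $\hat P_s-P_s=g(\hat X_T)-g(X_T)+\int_s^T(\hat f_r-f_r)\,dr$. Both (14) and (15) follow at once from Hölder's inequality. We now treat the bounded case of (A2).

*The weights.* Fix $s$, and write $M=M^s$ and $\underline r=\max(s,\lfloor r\rfloor_k)$. Let $d\hat M_r=\hat M_{\underline r}\,\hat\theta_r\cdot dW_r$ with $\hat M_s=I$. Unrolling (7) gives
$$\hat P_s=\hat M_Tg(\hat X_T)+\int_s^T\hat M_{\underline r}\hat f_r\,dr .$$

By (2), BDG and Gronwall, the conditional sixth moments of $\sup|M|$ and $\sup|\hat M|$ are at most $C$. Consequently, increments of $M$ and $\hat M$ over an interval of length $t$ have conditional second moment at most $Ct$, and $E_s|\hat P_s|+|Y_s|\le C$.

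The difference $N=\hat M-M$ satisfies
$$dN_r=\big[N_{\underline r}\hat\theta_r+(M_{\underline r}-M_r)\hat\theta_r+M_r(\hat\theta_r-\theta_r)\big]\cdot dW_r .$$
Apply conditional BDG, absorbing the first term on successive intervals of a small fixed length. With $S=(\int_s^{s'}|\hat c_r-c_r|^2dr)^{1/2}$ and $p\in\{1,2\}$, this gives

$$\Big(E_s\sup_{s\le r\le s'}|N_r|^p\Big)^{1/p}\le C\sqrt{h(s'-s)}+C\Big(E_s\big[S^p\sup_r|M_r|^p\big]\Big)^{1/p}.\tag{16}$$

*Proof of (14).* We have
$$\hat P_s-P_s=N_Tg(\hat X_T)+M_T\big(g(\hat X_T)-g(X_T)\big)+\int_s^T\rho_r\,dr,$$
where
$$\rho_r=\hat M_{\underline r}\hat f_r-M_rf_r=(N_{\underline r}+M_{\underline r}-M_r)\hat f_r+M_r(\hat f_r-f_r).$$
Use (16) with $p=2$ and $s'=T$, and the boundedness of $f$ and $g$. Hölder's inequality, with $\frac12=\frac13+\frac16$, gives (14).

*Proof of (15).* The exact payoff satisfies $P_s=M_{s'}P_{s'}+\int_s^{s'}M_rf_r\,dr$. From (7),
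$$\hat P_s=\hat M_{s'}\hat P_{s'}+\int_s^{s'}\hat M_{\underline r}\hat f_r\,dr+\mathcal R .$$
Here $\mathcal R=0$ if $s'\in G_k$. Otherwise, with $a'$ the next grid point after $s'$,
$$\mathcal R=(\hat M_{s'}-\hat M_{\underline{s'}})(\hat P_{a'}-\hat P_{s'}).$$
By (7) and $E_{a'}|\hat P_{a'}|\le C$, we have $E_{s'}|\hat P_{a'}-\hat P_{s'}|\le C\sqrt h$. Hence $E_s|\mathcal R|\le C\sqrt{h(s'-s)}$.

Subtracting the two identities and conditioning yields
$$E_s[w_s-w_{s'}]=E_s\Big[(\hat M_{s'}-I)w_{s'}+N_{s'}Y_{s'}+\int_s^{s'}\rho_r\,dr+\mathcal R\Big].$$
The first term contributes at most $C((s'-s)E_s|w_{s'}|^2)^{1/2}$. By (16) with $p=1$ and Cauchy–Schwarz, each of the others contributes at most $C(h(s'-s)+E_sS^2)^{1/2}$. This proves (15).

*The case $k=-1$.* Here $w=-Y$. Bound (12) follows from (5) and (10). Also
$$E_s[Y_s-Y_{s'}]=E_s\Big[(M^s_{s'}-I)Y_{s'}+\int_s^{s'}M^s_rf_r\,dr\Big].$$
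In either case of (A2), its squared norm is at most $C(s'-s)E_s\sup_rV(X_r)^2$. Lemma 5 gives (13). ∎

### 5.3 The error on one block

**Lemma 8.** For every $m\ge0$ and $j<n$,
$$a_m(j)\le C\sqrt\tau\Big[\lambda_{m-1}(j)+\sum_{k=0}^{m-1}\omega_{m-1-k}\big(\lambda_k(j)+\lambda_{k-1}(j)\big)\Big].$$

*Proof.* On the first block, all companions start from $(T_j,x)$. Put $w^k_s=E_sP^k_s-Y_s$, so that $w^{-1}=-Y$. Put also
$$\bar D^k_s=w^k_s-w^{k-1}_s=E_s[P^k_s-P^{k-1}_s].$$
With $s_k=\lfloor s\rfloor_{m-1-k}$, telescoping gives

$$\hat Y_s-Y_s=w_s^{m-1}+\sum_{k<m}\big(\bar D^k_{s_k}-\bar D^k_s\big)+\sum_{k<m}\big(D^k_{s_k}-\bar D^k_{s_k}\big).$$

The first term is bounded as required by (9) and (12), and the first sum by (13).

For the second sum, fix a sampling time $s$. By (S), each of the three averages has conditional mean square error at most $K^{-(m-1-k)}E_s|P^k_s-P_s^{k-1}|^2$. Lemma 4, applied conditionally, and (12) give
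$$\|D^k_s-\bar D^k_s\|_4\le CK^{-(m-1-k)/2}\big(\lambda_k(j)+\lambda_{k-1}(j)\big)V(x).$$
Now apply (9). ∎

## 6. Proofs of Theorem 1 and Corollary 2

**Proof of Theorem 1.** Choose $\alpha\in(0,\frac12)$ with $2/\alpha<4+\delta$, and put $\varrho=K^{-\alpha}$. Then
$$\sum_{i\ge0}\omega_i\varrho^{-i}\le\sum_{\ell\ge0}(1+\ell)2^{-\ell(1/2-\alpha)}<\infty,$$
and this bound does not depend on $K$.

Let $\beta_j=\beta\,2^{n-j}$, with $\beta\ge1$ to be chosen. We claim that for large $K$,

$$\lambda_m(j)\le\beta_j\varrho^m\qquad\text{for all }m\ge-1,\ j<n.\tag{17}$$

This is clear for $m=-1$. Suppose it holds at all levels below $m$. Lemma 8 and $\sqrt\tau=\sqrt T/K$ give

$$a_m(j)\le C_\alpha K^{-1}\beta_j\varrho^{m-2}=C_\alpha K^{2\alpha-1}\beta_j\varrho^m,\tag{18}$$

where $C_\alpha$ depends only on $L,T,\alpha$. We have $h_m\le T\varrho^{2m}$ and $\sum_{i\ge j}\beta_i^2\le\frac43\beta_j^2$. So Lemma 6 gives
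$$\lambda_m(j)^2\le\Big(CT+\tfrac43CC_\alpha^2K^{4\alpha-2}\beta_j^2\Big)\varrho^{2m}.$$
Take $\beta^2\ge2CT$. Since $4\alpha<2$, we can take $K$ so large that $\frac43CC_\alpha^2K^{4\alpha-2}\le\frac12$. This proves (17).

Fix such a $K$, also large enough that
$$q:=\frac{2+\log_K9}{\alpha}\le4+\delta .$$
From now on, constants may depend on $\delta$ as well.

By Lemma 6, (17) and (18), the path error in the theorem is at most $CV(x)\varrho^m$. The expectation of $U$ telescopes to $EP^m_0$. So (12) and (17) give
$$\|U-u(0,x)\|_2\le CV(x)\Big[\varrho^m+\sum_{k=0}^mK^{-(m-k)/2}\varrho^{k-1}\Big]\le CV(x)\varrho^m .$$

Take the least $m\ge0$ for which both bounds are at most $\varepsilon$. Then $\varrho^{-m}\le CV(x)/\varepsilon$. By (8), the cost is at most
$$C(9K^2)^m=C\varrho^{-mq}\le C(V(x)/\varepsilon)^{4+\delta}. \qquad∎$$

**Proof of Corollary 2.** We verify (A3) by the standard continuation argument. Take two solutions on $[t,T]$ with deterministic initial points $x,x'$. Itô's formula for $\langle\Delta X,\Delta Y\rangle$ gives
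$$\mu E\int_t^T|\Delta b_s|^2ds\le\langle\Delta x,\Delta Y_t\rangle .$$
The backward equation and Gronwall's lemma then give
$$|\Delta Y_t|^2\le C\sup_sE|\Delta X_s|^2\le C\big(|\Delta x|^2+|\Delta x||\Delta Y_t|\big).$$
Hence $|\Delta Y_t|\le C(L,T,\mu)|\Delta x|$.

A Lipschitz FBSDE of this form has a unique solution and a continuous decoupling field on short intervals. The admissible length is determined by the Lipschitz constants of the coefficients and of the terminal function [4, Section 1]. Our uniform bound allows this result to be iterated backwards to time $0$. Thus (A3) holds after enlarging $L$. ∎

## 7. Proof of Theorem 3

We use the classical device of differentiating a fully nonlinear equation until it becomes a quasilinear system. The point is to check that all constants are dimension-free.

**Step 1: the differentiated equations.** Put $\zeta=(v,Dv,D^2v)$, $\xi=(x,\zeta)$ and
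$$\mathcal L=F_p(\xi)\cdot D+\tfrac12\sigma\sigma^\top(\xi):D^2 .$$
Equation (3) and the chain rule give

$$
\begin{aligned}
-(\partial_t+\mathcal L)v&=F-F_p\cdot Dv-F_\Gamma:D^2v,\\
-(\partial_t+\mathcal L)Dv&=F_x+F_yDv,\\
-(\partial_t+\mathcal L)\partial_{i_1\dots i_k}v&=F_y\,\partial_{i_1\dots i_k}v+\sum_{\pi}D^{|\pi|}F(\xi)\big[(\partial_S\xi)_{S\in\pi}\big]\qquad(2\le k\le4).
\end{aligned}\tag{19}
$$

The sum runs over partitions $\pi$ of $\{1,\dots,k\}$ with at least two blocks, and $\partial_S=\prod_{\nu\in S}\partial_{i_\nu}$.

Split each $\partial_S\xi$ into its $x$-part and its $\zeta$-part. The $x$-part is a coordinate vector if $|S|=1$ and vanishes otherwise. Every term of the sum then has the form $D_x^iD_\zeta^jF[\partial_{S_1}\zeta,\dots,\partial_{S_j}\zeta]$, with disjoint sets of free indices. Summing squares over these indices bounds its Frobenius norm by

$$[F]_{i,j}\prod_{\nu=1}^j\big|D^{|S_\nu|}\zeta\big|.\tag{20}$$

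The same bound holds with any of the $\partial_{S_\nu}\zeta$ replaced by some of its components.

For $k=3,4$, derivatives of $v$ of order $k+1$ occur in the sum only through the $\Gamma$-component of $\partial_S\zeta$ with $|S|=k-1$. Put
$$A^l_{ia}=\partial_i[\sigma_{al}(\xi)],\qquad Z^l=\sum_{a'}\sigma_{a'l}\,\partial_{a'}D^kv .$$
Since $F_\Gamma=\frac12\sigma\sigma^\top$, those highest-order terms add up to

$$\sum_{\nu=1}^k\partial_{i_\nu}[F_\Gamma(\xi)]:D^2\partial_{\{1,\dots,k\}\setminus\{\nu\}}v=\sum_l\sum_{\nu=1}^k\sum_aA^l_{i_\nu a}\,Z^l_{i_1\dots a\dots i_k},\tag{21}$$

where $a$ replaces $i_\nu$. Moreover,

$$\Big(\sum_l|A^l|^2\Big)^{1/2}\le[\sigma]_{1,0}+[\sigma]_{0,1}|D\zeta|.\tag{22}$$

**Step 2: the FBSDE.** Let $u=(v,Dv,D^2v,D^3v)$, so $e=1+d+d^2+d^3$. Use (19) up to order three, and (21) with $k=3$. By Itô's formula, $u$ is a decoupling field of a system (1) with the following coefficients:

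- $b=F_p$, the volatility is $\sigma$, and $g=(\varphi,D\varphi,D^2\varphi,D^3\varphi)$;
- $\theta_l$ vanishes on the first three components, and acts on the last as $A^l\otimes I\otimes I+I\otimes A^l\otimes I+I\otimes I\otimes A^l$;
- $f$ collects all the remaining terms, which depend only on $(x,u)$.

These formulas define the coefficients on the convex set of quadruples of symmetric tensors with norm at most $R$. Extend them to $\mathbb R^e$ by projecting onto that set.

By (F), (20) and (22), $f$ and $(A^l)_l$ are bounded and Lipschitz, with constants depending only on $L$. The Lipschitz bounds follow from the same estimates with one more derivative of $F$ or $\sigma$. The first component $f^0=F-F_p\cdot p-F_\Gamma:\Gamma$ needs a separate check, since $F_p$ and $F_\Gamma$ may be large. It satisfies $f^0(x,0)=F(x,0)$ and
$$Df^0=(F_x,F_y,0,0)-D^2F[(0,0,p,\Gamma),\,\cdot\,],$$
so it obeys the same bounds.

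The coefficients $b,\sigma$ are $C(L)$-Lipschitz and bounded by $B$. By (4), $u$ and $g$ are bounded by $R$ and are $R$-Lipschitz, and $Du\,\sigma$ is bounded.

**Step 3: the algebra.** The Frobenius norm of $A^l\otimes I\otimes I$ grows with $d$, so we use a different norm.

For nonempty $S\subset\{1,2,3\}$ and a matrix $A_S$ on $(\mathbb R^d)^{\otimes S}$, define $\iota(A_S)$ as follows. It acts as $A_S$ on the indices $S$ of the last component, as the identity on the remaining indices, and as zero on the other components. For a scalar $A_\emptyset$, put $\iota(A_\emptyset)=A_\emptyset I$. Let $\mathcal A$ be the span of these operators, with norm

$$|A|_{\mathcal A}=8\min\Big\{\Big(\sum_S|A_S|^2\Big)^{1/2}:\ A=\sum_S\iota(A_S)\Big\}.$$

This is a quotient of a Euclidean norm, so it comes from an inner product.

The product $\iota(A_S)\iota(A'_{S'})$ equals $\iota(A''_{S\cup S'})$, where $A''$ is the contraction of $A_S$ with $A'_{S'}$ over $S\cap S'$. Cauchy–Schwarz gives $|A''|\le|A_S||A'_{S'}|$. As there are eight subsets $S$, we have $\sum_S|A_S|\le\sqrt8\,(\sum_S|A_S|^2)^{1/2}$. It follows that $\mathcal A$ is an algebra satisfying (2), with $|I|_{\mathcal A}\le8$.

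Finally, $\theta_l$ is linear in $A^l$, and $|\theta_l|_{\mathcal A}\le8\sqrt3\,|A^l|$. So (A1)–(A3) hold with $C(L)$ and $C(L)B$ in place of $L$ and $B$. Theorem 1 proves (a).

**Step 4: proof of (b).** Let $\Phi=(v,Dv,\dots,D^4v)$. Wherever $|\Phi|\le R$, equations (19)–(22) give
$$|(\partial_t+\mathcal L)\Phi|\le C(L)\big(1+|D\Phi\,\sigma|\big).$$
At such points, therefore,
$$(\partial_t+\mathcal L)|\Phi|^2=2\langle\Phi,(\partial_t+\mathcal L)\Phi\rangle+|D\Phi\,\sigma|^2\ge-C_1,\qquad C_1=C_1(L).$$

Suppose $|\Phi|\le R$ on $[t,T]\times\mathbb R^d$. Itô's formula along the diffusion with generator $\mathcal L$ gives
$$\sup_x|\Phi(t,x)|^2\le R^2/2+C_1(T-t).$$
For $T\le T_0:=R^2/(4C_1)$, the right side is at most $3R^2/4$. The function $t\mapsto\sup_x|\Phi(t,x)|$ is continuous, because $\partial_t\Phi$ is bounded. A continuity argument backwards from $T$ now gives (4). ∎
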